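\documentclass{amsart}
\usepackage{amssymb}
\usepackage{amsfonts}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Leb}{Leb}

\begin{document}
\title[Polish group extensions]{Speedups and orbit equivalence of Polish group extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{speedup, orbit equivalence, cocycle, Mackey range, Polish group, subrelation}

\begin{abstract}
We attach a Mackey range to every extension of a nonsingular automorphism by an arbitrary Polish group $G$. For recurrent extensions of ergodic automorphisms of compatible type, we prove that one can be sped up to another exactly when the range of the first is a factor of the range of the second, and that they are orbit equivalent exactly when the ranges are isomorphic. We determine which ranges occur; in particular, $G$ has an ergodic extension if and only if it is amenable. We apply this to classify, up to stabilization, the ergodic subrelations of infinite index in the hyperfinite relation of type $\mathrm{II}_1$, and to show that one isomorphism class of subrelations is comeager.
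\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be an ergodic automorphism of a nonatomic standard measure space $(X,\mu)$. An automorphism $T^p:x\mapsto T^{p(x)}x$ with $p\geq1$ is called a \emph{speedup} of $T$. When $\mu$ is an invariant probability, neither the orbits nor the speedups of $T$ retain any information about it. Dye \cite{Dy} showed that all such $T$ are orbit equivalent, and Arnoux, Ornstein and Weiss \cite{AOW} showed that each can be sped up to any aperiodic probability preserving automorphism. Both questions acquire content when $T$ is a factor of a larger system and the change of time must be measurable with respect to the factor. Babichev, Burton and Fieldsteel \cite{BBF} proved that an ergodic extension by a locally compact group can be sped up in this way to any other extension of an aperiodic automorphism by that group. They also found the exact obstruction for finite extensions, and for countable extensions by finitely supported permutations.

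A general ergodic extension is given by a cocycle with values in the automorphism group of the fiber, and a general countable extension by a cocycle with values in the full symmetric group. These groups are Polish but not locally compact. In this paper we treat both questions for all Polish groups. We do not assume that the group extension is ergodic, or that the base has an invariant measure.

We begin with the definitions. Measure spaces are standard and $\sigma$-finite, sets and maps are Borel, and null sets are ignored. Automorphisms are nonsingular and act on nonatomic spaces. An ergodic automorphism is of type $\mathrm{II}_1$, $\mathrm{II}_\infty$ or $\mathrm{III}$ according as it has an equivalent invariant measure that is finite, has one that is infinite, or has none.

Fix a Polish group $G$. A \emph{$G$-map} from $A\subset(X,\mu)$ onto $B\subset(X',\mu')$ is a map $\Phi:A\times G\to B\times G$ of the form
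\[
\Phi(x,g)=(\phi x,\alpha(x)g),
\]
where $\phi:A\to B$ is a nonsingular isomorphism and $\alpha:A\to G$. Put $H=G\times\R_+$, where $\R_+$ is the multiplicative group of positive reals, and let $\Delta:H\to\R_+$ be the projection. The \emph{label} of $\Phi$ at $x$ is
\[
\ell_\Phi(x)=\Big(\alpha(x),\frac{d\mu'\circ\phi}{d\mu}(x)\Big)\in H .
\]
Labels multiply under composition. A \emph{$G$-extension} of $T$ is a $G$-map $S$ with base map $T$. Thus $S^n(x,g)=(T^nx,\sigma(x,n)g)$ for a cocycle $\sigma$. We write $\tau(x,n)$ for the label of $S^n$ at $x$.

Two $G$-extensions $S$ and $S'$ are \emph{$G$-isomorphic} if a $G$-map conjugates one to the other, and \emph{$G$-orbit equivalent} if a $G$-map carries the orbits of one onto those of the other. The second relation is also known as weak equivalence of the cocycles. If $T^p$ is a speedup of $T$, we call $S^p$ a \emph{relative speedup} of $S$. As in \cite{BBF}, we write $S\rightsquigarrow S'$ if some relative speedup of $S$ is $G$-isomorphic to $S'$.

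The extension $S$ is \emph{recurrent} if for each non-null $A\subset X$ and each neighborhood $V$ of $e\in H$ there is $n\geq1$ such that
\[
\mu\{x\in A:T^nx\in A,\ \tau(x,n)\in V\}>0 .
\]
By passing to subsets on which a given label is nearly constant, one sees that recurrence is preserved by $G$-orbit equivalence.

For locally compact $G$, the classical invariant is Mackey's action of $H$ on the ergodic components of the skew product on $X\times H$ \cite{M}. That construction requires Haar measure, and we replace it by a universal property. An \emph{$H$-space} is a standard Borel space $Y$ with a Borel action of $H$. A \emph{measured $H$-space} is a pair $(Y,m)$, where $m$ is any probability on $Y$. We do not ask that $m$ be quasi-invariant; its only role is to specify which invariant sets are null. We call $(Y,m)$ \emph{ergodic} if all invariant Borel sets are null or conull. A \emph{factor map} $\pi:(Y',m')\to(Y,m)$ is an equivariant map, defined on an invariant conull Borel set, such that $\pi_*m'$ and $m$ have the same invariant null sets. It is an \emph{isomorphism} if it restricts to a bijection between invariant conull Borel sets.

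A map $f$ from $X$ to an $H$-space $Y$ is \emph{equivariant} for $S$ if
\[
f(T^nx)=\tau(x,n)f(x)\quad\text{a.e.}
\]
Let $m$ be the image under $f$ of a probability equivalent to $\mu$. We call an equivariant $f$ a \emph{Mackey map} if every equivariant map $h:X\to W$, into any $H$-space, has the form $\pi\circ f$ for an equivariant $\pi$ defined on an invariant $m$-conull Borel subset of $Y$. In that case we call $M(S)=(Y,m)$ the \emph{Mackey range} of $S$.

Our main result is the following.

\begin{theorem}\label{main}
Let $G$ be a Polish group. Every $G$-extension has a Mackey range, which is unique up to isomorphism. Let $S$ and $S'$ be recurrent $G$-extensions of ergodic automorphisms $T$ and $T'$, and exclude the case in which one of $T,T'$ is of type $\mathrm{II}_1$ and the other of type $\mathrm{II}_\infty$. Then
\begin{enumerate}
\item[(a)] $S\rightsquigarrow S'$ if and only if $M(S)$ is a factor of $M(S')$;
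\item[(b)] $S$ and $S'$ are $G$-orbit equivalent if and only if $M(S)$ and $M(S')$ are isomorphic.
\end{enumerate}
\end{theorem}

In the excluded case neither relation can hold, since speedups and orbit equivalences preserve invariant measures. Theorem \ref{core} below gives a version of (a) in which $S'$ need not be recurrent, and Proposition \ref{transient} is the counterpart of (b) for non-recurrent extensions. We do not describe the speedups of a non-recurrent extension; none of them is recurrent.

We also determine the values of the invariant. Given $(Y,m)$, let $\Gamma(Y,m)$ be the group of $G$-maps $\Phi$ of $(Y\times\R,m\times\Leb)$ onto itself for which the first coordinate of $\phi(y,t)$ is $\ell_\Phi(y,t)y$. This is a Polish group, in a topology recalled in Section \ref{prelim}. A topological group is \emph{amenable} if each of its continuous actions on a nonempty compact space has an invariant probability. A $G$-extension of a probability preserving $T$ is \emph{ergodic} if for all non-null $A,B$ and nonempty open $U\subset G$ there is $n$ with $\mu\{x\in A:T^nx\in B,\ \sigma(x,n)\in U\}>0$. For locally compact $G$ this is the usual notion.

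\begin{theorem}\label{range}
Let $G$ be a Polish group.
\begin{enumerate}
\item[(a)] An ergodic probability preserving automorphism has an ergodic $G$-extension if and only if $G$ is amenable.
\item[(b)] An ergodic measured $H$-space $(Y,m)$ is isomorphic to the Mackey range of a $G$-extension of an ergodic automorphism if and only if $\Gamma(Y,m)$ is amenable. The extension can then be chosen recurrent.
\end{enumerate}
\end{theorem}

We remark that several special cases of Theorem \ref{main}(b) are well known. For trivial $G$ it is the theorem of Dye and Krieger \cite{Kr}. Ergodic compact group extensions were treated by Fieldsteel \cite{F}, finite extensions by Gerber \cite{Ge}, locally compact abelian groups by Bezuglyi and Golodets \cite{BG}, and general locally compact groups by Golodets and Sinel'shchikov \cite{GS}. For Polish groups, Danilenko \cite{D} proved the case of ergodic $G$-extensions. Our proof does not use these results. As far as we know, part (a) is new outside the cases treated in \cite{BBF}, even for $G=\Z$ and for trivial $G$. (For $\Z^d$ versions of \cite{BBF}, see \cite{JM}.) Theorem \ref{range}(a) is due to Herman and Zimmer \cite{H,Z1} when $G$ is locally compact. Our proof of it rests on the F\o lner criterion of Schneider and Thom \cite{ST}.

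The method of copying castles comes from \cite{AOW,BBF}. Successive correction by small conjugations is familiar from proofs of Krieger's theorem such as \cite{KW}, and from \cite{EK}. The groups in which we make the corrections are variants of the orbit full groups of \cite{CL}. The main additional ingredients are the construction of the Mackey map in Lemma \ref{mackey} and the exact matching in Lemma \ref{matching}.

In the last section we make the invariant explicit for countable extensions and apply it to subrelations of the hyperfinite relation. These were previously classified when the subrelation has finite index \cite{Ge}, is normal \cite{FSZ}, or is quasinormal \cite{D}. We end by answering a question of Le Ma\^{\i}tre \cite{LM}.

\section{Technical preliminaries}\label{prelim}

We denote $G$-maps by capital Greek letters and their base maps by the corresponding small ones. Domains and ranges refer to the base. If $f$ maps $X$ to an $H$-space, a $G$-map $\Phi$ \emph{transports} it to the map $\Phi f$ given by
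\[
(\Phi f)(\phi x)=\ell_\Phi(x)f(x).
\]
Transport by a $G$-orbit equivalence is a bijection between the equivariant maps of the two extensions. It takes Mackey maps to Mackey maps and does not change the invariant null sets. Replacing $\mu$ by an equivalent measure is a special case, so unless we say otherwise $\mu$ is a probability.

Given $f:X\to Y$ and $f':X'\to Y$, an \emph{arrow} is a $G$-map $\Phi$ between subsets of $X$ and $X'$ such that $\Phi f=f'$ on its range. We write $X\cong X'$ if there is an arrow from $X$ onto $X'$. Subsets of $X$ carry the restriction of $f$. The products $X\times\R$, $X\times[0,1]$ and $X\times\Z$ carry the product of $\mu$ with Lebesgue or counting measure, and the map $(x,t)\mapsto f(x)$. Arrows are closed under restriction, inversion, composition and countable disjoint union, so the Cantor--Bernstein argument applies to $\cong$.

A \emph{piece} of $S$ is a $G$-map of the form $S^p$, where $p:A\to\Z$ and $T^p$ is injective on $A$. It is a \emph{forward piece} if $p\geq1$. If $f$ is equivariant, pieces are arrows from $(X,f)$ to itself. For $A\subset X$ and open $U\subset H$ put
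\[
A^U=\{T^nx:x\in A,\ n\in\Z,\ \tau(x,n)\in U\},
\]
and define $A^U_+$ in the same way using only $n\geq1$.

We use the following standard facts.

\begin{enumerate}
\item[(F1)] Every $H$-space has a Polish topology, inducing its Borel structure, in which the action is continuous \cite[5.2.1]{BK}. We always fix such a topology.

\item[(F2)] Two disjoint invariant analytic subsets of an $H$-space are separated by an invariant Borel set \cite[14.14]{K}.

\item[(F3)] Let $E$ be an analytic subset of the product of probability spaces $(X,\mu)$ and $(X',\mu')$. If $E$ meets every product of two conull sets, then $E$ carries a nonzero measure whose marginals are at most $\mu$ and $\mu'$ \cite{Ke,HS}.

\item[(F4)] (Rokhlin) If a finite measure $\nu$ has nonatomic conditional measures over a map $F$, then its space is isomorphic to the product of $F_*\nu$ with $[0,1]$, in such a way that $F$ becomes the projection.

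\item[(F5)] The $G$-maps of $X$ onto itself form a Polish group, with the weak topology for $\phi$ and convergence in measure for $\alpha$. (The weak topology is the strong operator topology of the induced isometries of $L^1$.) This group acts continuously on the measure algebra, and by transport on the space $L^0(X,W)$ of maps into any $H$-space $W$.

\item[(F6)] The orbit relation of an automorphism is \emph{hyperfinite}: it is an increasing union of relations, each with classes of bounded size. Conversely, every hyperfinite relation is generated by one automorphism. See \cite{CFW}.
\end{enumerate}

By (F5), the arrows from $(X,f)$ onto itself form a Polish group $\Gamma_f$, the stabilizer of $f$. The group $\Gamma(Y,m)$ is an example. For a finite partition $\mathcal P$ of $X$ and a neighborhood $V$ of $e\in H$, let $N(\mathcal P,V)$ be the set of elements of $\Gamma_f$ that preserve each atom of $\mathcal P$ and have all their labels in $V$. Every neighborhood of the identity in $\Gamma_f$ contains such a set.

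Our first lemma produces $G$-maps from sets of triples.

\begin{lemma}\label{coupling}
Let $(X,\mu)$ and $(X',\mu')$ be probability spaces, possibly with atoms. Suppose that $D\subset X\times H\times X'$ is Borel and meets $X_0\times H\times X_0'$ for all conull $X_0$ and $X_0'$. Then
\begin{enumerate}
\item $D$ carries a nonzero measure $\rho$ whose marginals on $X$ and $X'$ are at most $\mu$ and $\mu'$;
\item there are non-null $A\subset X$ and $A'\subset X'$, and a $G$-map $\Phi$ from $A\times\R$ onto $A'\times\R$, such that $(x,\ell_\Phi(x,t),x')\in D$ whenever $\phi(x,t)=(x',t')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Apply (F3) to the projection of $D$ to $X\times X'$, and lift the resulting measure to $D$ by the Jankov--von Neumann selection theorem. This gives $\rho$.

Let $A$ and $A'$ be the sets on which the two marginals have positive density. Define a $\sigma$-finite measure on $D$ by $d\rho'(x,g,x')=\Delta(g)\,d\rho(x,g,x')$. Over $(A,\mu)$, the space $(D\times\R,\rho\times\Leb)$ has fibers that are nonatomic, $\sigma$-finite and infinite. It is therefore isomorphic to $A\times\R$ by a measure preserving map that fixes the coordinate $x$. (Cut it into sets $D_j\times[n,n+1)$ of finite measure, apply (F4) to each, and place the resulting intervals side by side.) Likewise $(D\times\R,\rho'\times\Leb)$ is isomorphic to $A'\times\R$ by a measure preserving map that fixes $x'$. The identity of $D\times\R$ has derivative $\Delta(g)$ between the two measures. Let $\phi$ be the composite map, and let $\alpha$ be the $G$-component of $g$.
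\end{proof}

The next lemma constructs the invariant. Its condition (3) is what replaces ergodicity of the extension.

\begin{lemma}\label{mackey}
For an equivariant map $f:X\to Y$, the following are equivalent.
\begin{enumerate}
\item $f$ is a Mackey map.
\item For each equivariant $h$ there is a conull $X_0$ such that, for all $x,y\in X_0$ and $g\in H$, $f(y)=gf(x)$ implies $h(y)=gh(x)$.
\item For each $A\subset X$ and each open $U\subset H$ there is a conull $X_0$ such that, if $x\in A\cap X_0$, $y\in X_0$ and $f(y)\in Uf(x)$, then $y\in A^U$.
\end{enumerate}
It suffices to check (3) for $U$ in a countable base. Mackey maps exist, and any two have isomorphic ranges.
\end{lemma}

\begin{proof}
Clearly (1) implies (2). Assume (2) and fix $h$. The formula $\pi(gf(x))=gh(x)$, for $x\in X_0$, defines an equivariant map on the invariant analytic set $Hf(X_0)$. Its graph is analytic, so by the separation theorem it extends to a Borel map $\pi$ on $Y$. The set $\{z\in Y:\pi(gz)=g\pi(z)\text{ for all }g\}$ is invariant and coanalytic, and contains $Hf(X_0)$. By (F2) there is an invariant Borel set between the two. This proves (1).

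Again assume (2), and fix $A$. The closed subsets of $H$, with the Effros Borel structure and left translation, form an $H$-space. Let $h(y)$ be the closure of
\[
\{\tau(x,n):x\in A,\ T^nx=y\}.
\]
Then $h(y)$ meets an open set $U$ exactly when $y\in A^U$, so $h$ is Borel. It is equivariant, and $e\in h(x)$ for $x\in A$. If $x\in A\cap X_0$, $y\in X_0$ and $f(y)=gf(x)$ with $g\in U$, then $g\in gh(x)=h(y)$. This proves (3).

Assume (3) for the sets $U_j$ of a countable base, and let $h:X\to W$ be equivariant. Let $\{O_i\}$ be a countable base of $W$. Choose a $T$-invariant conull set $X_0$ on which $h$ is everywhere equivariant and which serves in (3) for all pairs $(h^{-1}O_i,U_j)$. If $x,y\in X_0$ and $f(y)=gf(x)$, then $h(y)\in U_jO_i$ whenever $g\in U_j$ and $h(x)\in O_i$. By continuity $h(y)=gh(x)$, which is (2).

For existence, give $X$ a Polish topology. Let $\mathcal M$ be the set of measures on $X\times H\times X$ whose two marginals on $X$ are at most $\mu$. In the weak topology it is separable and metrizable. For equivariant $h$, let $\mathcal M_h$ consist of the members of $\mathcal M$ carried by
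\[
D_h=\{(x,g,y):h(y)=gh(x)\}.
\]
We claim that $\mathcal M_h$ is closed. Given $\varepsilon>0$, choose a compact $K\subset X$ with $\mu(K)>1-\varepsilon$ on which $h$ is continuous. The complement of $D_h\cap(K\times H\times K)$ is open. It has measure at most $2\varepsilon$ for each member of $\mathcal M_h$, and hence for each limit of such members. The claim follows.

By the Lindel\"of property, the intersection of all the $\mathcal M_h$ is the intersection of countably many, say those given by $h_1,h_2,\dots$. Put $f=(h_1,h_2,\dots)$. Then $\mathcal M_f\subset\mathcal M_h$ for every equivariant $h$, so $D_f\setminus D_h$ carries no nonzero member of $\mathcal M$. By Lemma \ref{coupling}(1), $f$ satisfies (2).

Finally, if $f_1$ and $f_2$ are Mackey maps, write $f_2=\pi f_1$ and $f_1=\pi'f_2$. The fixed point sets of $\pi'\pi$ and $\pi\pi'$ are invariant and conull, and $\pi$ is a bijection between them.
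\end{proof}

We note that for locally compact $G$ we recover the classical invariant. By \cite[B.5]{Z2}, the map from $X\times H$ to the space of ergodic components can be written $(x,g)\mapsto g^{-1}f(x)$, with $f$ equivariant. Any equivariant $h$ gives an invariant function $g^{-1}h(x)$, which factors through this map; a second use of \cite[B.5]{Z2} shows that $f$ is a Mackey map. Quasi-invariant measures with the same invariant null sets are equivalent, so factors and isomorphisms also have their usual meanings.

Lemma \ref{mackey} holds, with the same proof, for $(G,\sigma)$ in place of $(H,\tau)$. If $T$ preserves $\mu$ and $f_0:X\to Y_0$ is a Mackey map for $\sigma$, then by (2) the map $(f_0,1)$ into $Y_0\times\R_+$ is one for $\tau$. Equivariant maps between such products have the form $(y,t)\mapsto(\pi_0y,c(y)t)$. \emph{So for measure preserving bases we may work with $G$-spaces and omit $\R_+$.} With this convention, (3) shows that $S$ is ergodic exactly when $M(S)$ is a point.

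\begin{lemma}\label{forward}
If $S$ is recurrent, then $A^U=A^U_+$ up to a null set.
\end{lemma}

\begin{proof}
Let $V$ be an open neighborhood of $e$. For almost every $x\in A$ there is $j\geq1$ such that $T^{-j}x\in A$ and $\tau(T^{-j}x,j)\in V$, since otherwise recurrence would fail for the exceptional set. We may assume that this holds for all $x\in A$ and all $V$ in a countable base at $e$. Applying it again at $T^{-j}x$ with a smaller neighborhood, we see that $j$ can be taken arbitrarily large.

Now suppose that $x\in A$ and $\tau(x,n)\in U$. Choose $V$ with $\tau(x,n)V\subset U$, and then $j>|n|$ as above. The equation $T^nx=T^{n+j}(T^{-j}x)$ shows that $T^nx\in A^U_+$.
\end{proof}

The next lemma corresponds to Lemma 2 of \cite{BBF}. Simple exhaustion is no longer enough, because what is left of $A$ need not be joined to what is left of $B$. We therefore modify the given arrow as we proceed.

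\begin{lemma}\label{matching}
Let $f$ be a Mackey map for $S$. Let $\Phi$ be an arrow from $A\subset X$ onto $B\subset X$ with labels in an open set $U$. Then there is a piece of $S$ from $A$ onto $B$ with labels in $U$. If $S$ is recurrent, it can be taken to be a forward piece.
\end{lemma}

\begin{proof}
In the recurrent case, all pieces in this proof are understood to be forward. Splitting $A$ into countably many sets and shrinking $U$ on each, we may assume that $\Delta$ is bounded on $U$. We claim that there are
\begin{itemize}
\item a set $C\subset A$ with $\mu(C)\geq\mu(A)/12$,
\item a piece $\Psi$ from $C$ into $B$ with labels in $U$, and
\item an arrow from $A\setminus C$ onto $B\setminus\psi C$ with labels in $U$.
\end{itemize}
Granting this, apply the claim to the new arrow, and continue. The measure of the unmatched part of $A$ tends to zero. So does that of the unmatched part of $B$, since $\Delta$ is bounded on $U$. The union of the pieces is then as required.

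To prove the claim, split $A$ into countably many sets and treat each, with its image, separately. We may thus assume that the labels of $\Phi$ lie in an open set $O$ satisfying
\[
OO^{-1}O\subset U,\qquad\sup_O\Delta\leq2\inf_O\Delta .
\]
By exhaustion, choose a maximal piece $\Psi$ from a set $D\subset A$ into $B$ with labels in $O$. Let
\[
N=\{x\in A\setminus D:\phi x\notin\psi D\}.
\]
By Lemma \ref{mackey}(3), almost every point of $\phi N$ lies in $N^O$, and in the recurrent case in $N^O_+$. If $N$ were non-null, then for some admissible $n$ the set $\{x\in N:T^nx\in\phi N,\ \tau(x,n)\in O\}$ would be non-null, and we could extend $\Psi$ to it. So $N$ is null.

Put $\theta=\phi^{-1}\psi:D\to A$. We have just shown that $A=D\cup\theta D$. The derivative of $\theta$ is at most $2$, so $\mu(D)\geq\mu(A)/3$. The graph that joins $x$ to $\theta x$ whenever these differ has degree at most two, and so has a Borel coloring with three colors. Hence there is $C\subset D$ with $\mu(C)\geq\mu(D)/4$ such that either $\theta$ is the identity on $C$, or $C\cap\theta C=\emptyset$.

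In the first case, $\Phi$ maps $A\setminus C$ onto $B\setminus\psi C$. In the second, use $\Phi$ on $A\setminus(C\cup\theta C)$ and $\Phi\Psi^{-1}\Phi$ on $\theta C$. The latter maps $\theta C$ onto $\phi C$ with labels in $OO^{-1}O$. Together they form an arrow from $A\setminus C$ onto $\phi(A\setminus\theta C)=B\setminus\psi C$.
\end{proof}

A \emph{castle} is an arrow $\Lambda$ between subsets of $X$ whose base map divides $X$ into finite \emph{chains} $x,\lambda x,\dots,\lambda^{r-1}x$, where $x$ is outside the range of $\lambda$ and $\lambda^{r-1}x$ is outside its domain. The length $r\geq1$ may vary and need not be bounded. In particular the empty arrow is a castle.

\begin{lemma}\label{castle}
Let $f$ be a Mackey map for $S$. Let $\Lambda$ be a castle whose restriction to a set $E\subset\dom\Lambda$ is a piece of $S$. Given $\mathcal P$ and $V$, there is $\Theta\in N(\mathcal P,V)$ such that $\Theta\Lambda\Theta^{-1}$ is a piece of $S$ that agrees with $\Lambda$ on $E$. If $S$ is recurrent and $\Lambda|_E$ is a forward piece, then $\Theta\Lambda\Theta^{-1}$ can be made a forward piece.
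\end{lemma}

\begin{proof}
Partition the initial points of the chains into countably many sets $A$ with the following properties. The chains that start in $A$ have a common length $r$. Each level $A_i=\lambda^iA$ lies in one atom of $\mathcal P$, and either in $E$ or in its complement. For $i<r-1$, the labels of $\Lambda$ on $A_i$ lie in an open set $O_i$, and
\[
(O_i\cdots O_0)(O_i\cdots O_0)^{-1}\subset V .
\]
The last condition can be met because multiplication is continuous and $H$ is second countable.

For $i<r-1$, define $\tilde\Lambda$ on $A_i$ to be $\Lambda$ if $A_i\subset E$. Otherwise let it be a piece from $A_i$ onto $A_{i+1}$ with labels in $O_i$, given by Lemma \ref{matching} and forward if $S$ is recurrent. Put $\Theta=\tilde\Lambda^i\Lambda^{-i}$ on $A_i$, for $0\leq i<r$. Then $\Theta$ is an arrow that preserves each level and has labels in $V$, and $\Theta\Lambda\Theta^{-1}=\tilde\Lambda$.
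\end{proof}

The last two lemmas will let us place two extensions on the same space. The first is related to Thorisson's coupling theorem \cite{Th} and to its extension by duality in \cite{PR}.

\begin{lemma}\label{stable}
Let $T$ be ergodic and $f:X\to Y$ equivariant. Let $(X',\mu')$ be any probability space, and let $f':X'\to Y$ be such that $f_*\mu$ and $f'_*\mu'$ have the same invariant null sets. Then $X\times\R\cong X'\times\R$.
\end{lemma}

\begin{proof}
Invariant Borel subsets of $Y$ are null or conull, since $T$ is ergodic. By (F2) it follows that
\begin{equation}\label{meet}
Hf(B)\cap Hf'(B')\neq\emptyset\quad\text{for all non-null }B\subset X,\ B'\subset X' .
\end{equation}
So for each non-null $B'$, Lemma \ref{coupling} applies to $\{(x,g,x'):x'\in B',\ f'(x')=gf(x)\}$. It gives non-null $A\subset X$ and $A'\subset B'$ with $A\times\R\cong A'\times\R$.

By ergodicity, $X$ is a countable disjoint union of sets that powers of $T$ carry into $A$. Also $\R$ is isomorphic to a countable disjoint union of copies of itself. Hence an arrow carries $X\times\R$ into $A\times\R$, and by Cantor--Bernstein $A\times\R\cong X\times\R$. Now exhaust $X'$ by countably many disjoint sets $A'$ with $A'\times\R\cong X\times\R$, and use the same property of $\R$ once more.
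\end{proof}

\begin{lemma}\label{absorb}
If $T$ is aperiodic, $S$ is recurrent and $f$ is equivariant, then $X\cong X\times[0,1]$.
\end{lemma}

\begin{proof}
Given a neighborhood $V$ of $e$, any set $A\subset X$ can be \emph{halved}: it is the disjoint union of the domain and the range of a piece with labels in $V$. Indeed, take a maximal piece with labels in $V$ whose domain and range are disjoint subsets of $A$. By recurrence and aperiodicity, the rest of $A$ is null.

We halve repeatedly, obtaining sets $X=D_0\supset D_1\supset\cdots$ and pieces $\Psi_n$ from $D_{n-1}\setminus D_n$ onto $D_n$. Let $r_0x=x$. If $r_{n-1}x\in D_n$, put $r_nx=r_{n-1}x$ and $b_n(x)=0$. Otherwise put $r_nx=\psi_nr_{n-1}x$ and $b_n(x)=1$. Write $a_n(x)=\tau(x,j)$, where $r_nx=T^jx$.

The halvings are chosen as follows. Fix a complete compatible metric $\delta$ on $H$. Since $r_{n-1}$ is finite-to-one, for each $y\in D_{n-1}$ there is a first member $V_y$ of a countable base at $e$ such that
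\[
\delta(ga_{n-1}(x),a_{n-1}(x))<2^{-n}\quad\text{and}\quad|\log\Delta(g)|<2^{-n}
\]
whenever $g\in V_y$ and $r_{n-1}x=y$. We halve each set on which $V_y$ is constant, using labels in $V_y$. Then $a_n$ converges pointwise to a function $a$, and the functions $\Delta a_n$ are uniformly bounded. Put
\[
F_n=a_nf=f\circ r_n,\qquad\nu_n=(\Delta a_n)\mu,\qquad F=af,\qquad\nu=(\Delta a)\mu .
\]

For a binary word $w$ of length $k$, let $[w]$ be the set where $(b_1,\dots,b_k)=w$. If $k=n$, then $r_n$ maps $[w]$ isomorphically onto $D_n$ and takes $\nu_n$ to $\mu$. Hence for $k\leq n$ and bounded continuous $u:Y\to\R$,
\[
\int_{[w]}u(F_n)\,d\nu_n=2^{-k}\int_Xu(F_n)\,d\nu_n .
\]
By dominated convergence the same equation holds for $F$ and $\nu$. The conditional measures of $\nu$ over $F$ therefore give mass $2^{-k}$ to each $[w]$, and so are nonatomic. By (F4), there is a measure preserving isomorphism from $(X,\nu)$ to $(X\times[0,1],\nu\times\Leb)$ that preserves $F$. Finally, the identity of $X$ with label $a$ is an arrow from $(X,\mu,f)$ onto $(X,\nu,F)$, and likewise after multiplying by $[0,1]$.
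\end{proof}

\section{The main result}

We first treat two extensions that share an equivariant map. Here no ergodicity is needed, and the transfer function can be made uniformly small.

\begin{theorem}\label{core}
Let $S$ and $S'$ be $G$-extensions of aperiodic automorphisms $T$ and $T'$ of the same probability space. Let $f$ be a Mackey map for $S$ that is also equivariant for $S'$, and let $U$ be a neighborhood of $e\in H$.
\begin{enumerate}
\item[(a)] If $S$ is recurrent, there is $\Phi\in\Gamma_f$ with labels in $U$ such that $\Phi S'\Phi^{-1}$ is a relative speedup of $S$.
\item[(b)] If $f$ is also a Mackey map for $S'$, there is $\Phi\in\Gamma_f$ with labels in $U$ that carries the orbits of $S'$ onto those of $S$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a complete compatible metric $d$ on $\Gamma_f$. Choose symmetric neighborhoods $V_k$ of $e$ with $\overline{V_0^2}\subset U$ and $V_{k+1}^2\subset V_k$. We construct $\Phi_k\in\Gamma_f$ and increasing sequences of castles $\Lambda_k$ and $\Lambda_k'$, which are pieces of $S$ and $S'$ respectively, such that
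\begin{equation}\label{conj}
\Phi_k\Lambda_i'\Phi_k^{-1}=\Lambda_i\qquad(i\leq k).
\end{equation}
We start with the identity and two empty castles.

Suppose that stage $k$ is complete, and let $\Lambda'_{k+1}$ be any castle that extends $\Lambda'_k$ and is a piece of $S'$. Then $\Phi_k\Lambda_{k+1}'\Phi_k^{-1}$ is a castle extending $\Lambda_k$. Choose $\mathcal P$ so that each $\dom\Lambda_i$, $i\leq k$, is a union of atoms. Refine $\mathcal P$ and choose $V\subset V_{k+1}$ so that $d(\Theta\Phi_k,\Phi_k)<2^{-k}$ for all $\Theta\in N(\mathcal P,V)$. Apply Lemma \ref{castle} with $E=\dom\Lambda_k$ to obtain $\Theta$, and put
\[
\Phi_{k+1}=\Theta\Phi_k,\qquad\Lambda_{k+1}=\Phi_{k+1}\Lambda'_{k+1}\Phi_{k+1}^{-1}.
\]
Then $\Lambda_{k+1}$ is a piece of $S$ extending $\Lambda_k$. Since $\Theta$ preserves each $\dom\Lambda_i$, condition \eqref{conj} persists. In case (b) we may instead exchange the roles of $S$ and $S'$. We then prescribe $\Lambda_{k+1}$, and obtain $\Phi_{k+1}=\Phi_k\Theta^{-1}$ with the same bounds.

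However these steps are arranged, $\Phi_k$ converges to some $\Phi\in\Gamma_f$. The labels of $\Phi_k$ lie in $(V_k\cdots V_1)(V_1\cdots V_k)\subset V_0^2$, so those of $\Phi$ lie in $U$. We claim that
\begin{equation}\label{limit}
\Phi\Lambda_i'\Phi^{-1}=\Lambda_i\quad\text{for all }i.
\end{equation}
Extend each castle $\Lambda$ to an element $\hat\Lambda\in\Gamma_f$ by using $\Lambda^{-(r-1)}$ at the last point of each chain of length $r$. For $k\geq i$ we have $\Phi_k\hat\Lambda_i'\Phi_k^{-1}=\hat\Lambda_i$ and $\phi_k(\dom\Lambda_i')=\dom\Lambda_i$. Both equations pass to the limit by (F5), and together they give \eqref{limit}.

To prove (a), use the aperiodicity of $T'$ to choose sets $B_1\supset B_2\supset\cdots$ with null intersection, each visited by almost every $T'$-orbit at arbitrarily large positive and negative times. Let $\Lambda_k'$ be the restriction of $S'$ to $X\setminus B_k$. By Lemma \ref{castle}, all the $\Lambda_k$ can be made forward pieces. By \eqref{limit}, $\Phi S'\Phi^{-1}$ agrees with $\Lambda_k$ on $\phi(X\setminus B_k)$, and these sets increase to $X$. So $\Phi S'\Phi^{-1}=S^p$ with $p\geq1$.

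To prove (b), write the orbit relation of $T$ as an increasing union of finite relations $R_n$. Given $\Lambda_k$, take those of its chains that lie entirely in one and the same $R_n$-class, and join them end to end, in a Borel order, by powers of $S$. This gives a castle that extends $\Lambda_k$ and is a piece of $S$. For large $n$, the points $x$ and $Tx$ lie in the same new chain for all $x$ outside a set of measure $2^{-k}$. At even stages we prescribe such a castle as $\Lambda_{k+1}$, and at odd stages we prescribe $\Lambda'_{k+1}$ in the same way using $T'$. Over almost every point, each $S$-orbit is then an increasing union of $\Lambda_k$-orbits, and each $S'$-orbit is an increasing union of $\Lambda_k'$-orbits. The conclusion follows from \eqref{limit}.
\end{proof}

We now give the proof of Theorem \ref{main}.

\begin{proof}
Existence and uniqueness were proved in Lemma \ref{mackey}, and necessity in (b) follows by transport. Let $f:X\to Y$ be a Mackey map for $S$, and let $f_1$ be one for $S'$. If $S'=\Phi S^p\Phi^{-1}$, then $\Phi f$ is equivariant for $S'$, so $\Phi f=\pi f_1$ for an equivariant $\pi$. Since $f$ and $\Phi f$ determine the same invariant null sets, $\pi$ is a factor map. This proves necessity in (a).

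Conversely, let $\pi:M(S')\to M(S)$ be a factor map, and put $f'=\pi f_1$. Then $f'$ is equivariant for $S'$, and it is a Mackey map if $\pi$ is an isomorphism. These properties, and the invariant null sets, are unchanged if we multiply $f'$ by a constant in the central subgroup $\R_+$ of $H$. For any such multiple, Lemmas \ref{stable} and \ref{absorb} give
\begin{equation}\label{amplified}
X\times\Z\cong X\times\R\cong X'\times\R\cong X'\times\Z .
\end{equation}
We claim that $X'\cong X$ for a suitable multiple. We use Hopf's comparison theorem for an ergodic automorphism: in type III any two non-null sets are joined by a piece, and in type II any two sets of equal invariant measure are so joined.

If neither $T$ nor $T'$ is of type $\mathrm{II}_1$, then $X\cong X\times\Z$ and $X'\cong X'\times\Z$, and the claim follows. If $T$ is of type III, then \eqref{amplified} gives an arrow from $X'$ onto a non-null subset of $X\times\Z\cong X$, and again the claim follows.

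In the remaining case $T$ is of type II, and at least one of $T,T'$ is of type $\mathrm{II}_1$. Take $\mu$ to be invariant, and a probability if possible. The constant map $1:X\to\R_+$ is then equivariant, so $1=\kappa f$ for an equivariant $\kappa$. The map $\kappa f'$ is equivariant for $S'$, which says that the measure $\mu'/(\kappa f')$ is $T'$-invariant. Thus $T'$ is of type II, and by our exclusion both are of type $\mathrm{II}_1$. Take $\mu'$ also to be the invariant probability. Then $\kappa f'$ is constant, and we scale $f'$ to make the constant $1$. All arrows now preserve measure. By \eqref{amplified}, $X'$ is joined by an arrow to a subset of $X\times\Z$ of measure one. Pieces of $S$ carry the slices of this subset onto the sets of a partition of $X$. This proves the claim.

Conjugating $S'$ by an arrow from $X'$ onto $X$, we may assume that $X'=X$ and $f'=f$. Theorem \ref{core} now completes the proof of both parts.
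\end{proof}

We record some consequences. The first two extend Theorems 1 and 2 of \cite{BBF} to Polish groups.

\begin{corollary}\label{ergodic}
Let $S$ be an ergodic $G$-extension, let $S'$ be any $G$-extension of an aperiodic probability preserving automorphism, and let $U$ be a neighborhood of $e\in G$. Then $S\rightsquigarrow S'$, by a $G$-isomorphism for which $\phi$ preserves measure and $\alpha$ takes values in $U$.
\end{corollary}

\begin{proof}
Applying ergodicity to two disjoint subsets of a given set shows that $S$ is recurrent. Identify the two probability spaces, and apply Theorem \ref{core}(a) to the Mackey map $1:X\to\R_+$ and a symmetric neighborhood contained in $U\times\R_+$.
\end{proof}

\begin{corollary}
Let $K_1$ and $K_2$ be closed subgroups of $G$. Let $S_i$ be the $G$-extension defined by the cocycle of an ergodic $K_i$-extension. Then $S_1\rightsquigarrow S_2$ if and only if $K_1$ contains a conjugate of $K_2$. The two are $G$-orbit equivalent if and only if $K_1$ and $K_2$ are conjugate.
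\end{corollary}

\begin{proof}
An equivariant map for $S_i$ is almost everywhere equal to a single point fixed by $K_i$. Hence $M(S_i)=G/K_i$.
\end{proof}

The Radon--Nikodym cocycle of a conservative automorphism is recurrent \cite{Ma}. Taking $G$ trivial, we therefore obtain a nonsingular form of the theorem of \cite{AOW}.

\begin{corollary}
Let $T$ be ergodic of type $\mathrm{III}$. An ergodic automorphism $T'$ is isomorphic to a speedup of $T$ if and only if the associated flow of $T$ is a factor of the associated flow of $T'$.
\end{corollary}

Any extension can be made recurrent without changing its range. Let $R$ be the orbit relation of $T$, and let $R_0$ be that of an ergodic probability preserving automorphism. By (F6), $R\times R_0$ is generated by one automorphism, and $\sigma$ defines a cocycle for it through the first coordinate. We call the resulting extension the \emph{stabilization} of $S$. It is recurrent, by Poincar\'e recurrence in the second coordinate. Its equivariant maps do not depend on that coordinate, so its range is $M(S)$.

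For example, take $G=\Z$ and $\sigma(x,n)=n$ over an ergodic probability preserving $T$. The Mackey range is $T$ itself. Stabilizing these extensions for two automorphisms that are factors of each other but are not isomorphic \cite{R}, we obtain $S\rightsquigarrow S'\rightsquigarrow S$ with $S$ and $S'$ not $\Z$-orbit equivalent.

For completeness we treat the non-recurrent case, where the range simply records the orbits together with the cocycle.

\begin{proposition}\label{transient}
Let $S$ and $S'$ be non-recurrent $G$-extensions of ergodic automorphisms. Then $M(S)$ and $M(S')$ are isomorphic if and only if the extensions induced over some non-null sets are $G$-orbit equivalent.
\end{proposition}

\begin{proof}
Equivariant maps for an induced extension extend uniquely to the whole space, so inducing does not change the range. This gives one implication.

For the other, choose a non-null $A$ and a symmetric neighborhood $V$ of $e$ such that $x,T^nx\in A$ and $\tau(x,n)\in V$ force $n=0$. Let $f$ be a Mackey map. We claim that on an invariant conull set,
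\begin{equation}\label{rigid}
f(y)=gf(x)\iff y=T^nx\text{ and }g=\tau(x,n)\text{ for some }n .
\end{equation}
By ergodicity it is enough to consider $x\in A$. Suppose $f(y)=gf(x)$, and take an open $U\ni g$ with $U^{-1}U\subset V$. There is at most one pair $(x_1,n)$ with $x_1\in A$, $T^nx_1=y$ and $\tau(x_1,n)\in U$. Apply Lemma \ref{mackey}(3) to a countable algebra of subsets of $A$ that separates points, and to a countable base of $H$. It shows that this pair exists, that $x_1=x$, and that $\tau(x_1,n)=g$. This proves \eqref{rigid}.

Now suppose that the Mackey maps $f$ and $f'$ take values in the same space and have the same invariant null sets. Choose $A'$ for $S'$ as above, shrinking $V$ if necessary, and discard the exceptional sets for \eqref{rigid}. By \eqref{meet} and Lemma \ref{coupling}(1), the set
\[
\{(x,g,x')\in A\times O\times A':f'(x')=gf(x)\}
\]
carries a nonzero measure with absolutely continuous marginals, for some open $O$ with $O^{-1}O\cup OO^{-1}\subset V$. By \eqref{rigid}, each of $x$ and $x'$ determines the whole triple. We obtain a nonsingular isomorphism $x\mapsto x'$ between non-null sets, and a function $g(x)$. Using \eqref{rigid} again, we see that this isomorphism, with the $G$-component of $g(x)$, is a $G$-orbit equivalence of the induced extensions.
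\end{proof}

\section{Realization of the invariant}

We now prove Theorem \ref{range}. The criterion of Schneider and Thom \cite[Section 4]{ST} gives the following. If $G$ is amenable, $E\subset G$ is finite and $V$ is a neighborhood of $e$, then there is a finite nonempty $F\subset G$ such that, for each $g\in E$, some injection $s\mapsto s'$ from at least half of $F$ into $F$ satisfies $s'\in Vgs$. Thus, given finitely many nonempty open sets $O\subset G$, a single $F$ admits for each of them such an injection with $s's^{-1}\in O$.

\begin{proof}[Proof of (a)]
Let $G$ be amenable. List a countable base of nonempty open sets as $U_1,U_2,\dots$, with each set repeated infinitely often. Choose finite sets $F_n$ inductively, so that $F_n$ serves for all the open sets $b'^{-1}U_nb$ with $b,b'\in F_1\cdots F_{n-1}$. Give
\[
\Omega=\prod_{n\geq1}(F_n\times\{0,1\})
\]
the product of the uniform measures, and write $s_n(\omega)$ for the coordinate in $F_n$. If $\omega$ and $\omega'$ agree beyond the $n$th place, put
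\[
c(\omega',\omega)=s_1(\omega')\cdots s_n(\omega')\,\big(s_1(\omega)\cdots s_n(\omega)\big)^{-1}.
\]
This does not depend on $n$. It defines a cocycle, with countably many values, on the tail relation of $\Omega$, which is the orbit relation of an odometer $T_0$.

Let $A$ and $B$ be non-null and let $U$ be nonempty and open. For all large $n$ there are two cylinders of length $n-1$ in which $A$ and $B$, respectively, have density greater than $9/10$. Take such an $n$ with $U_n\subset U$. Let $b$ and $b'$ be the products $s_1\cdots s_{n-1}$ on these cylinders. The injection for $b'^{-1}U_nb$ gives a measure preserving map from at least half of the first cylinder into the second, which changes only the first $n$ places and along which $c\in U$. It takes a non-null part of $A$ into $B$. So the extension is ergodic. By Dye's theorem it can be transferred to any ergodic probability preserving automorphism.

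Conversely, let $S$ be an ergodic $G$-extension, and let $G$ act continuously on a compact metrizable space $K$. The maps from $X$ to the space of probabilities on $K$ form a weak$^*$ compact convex set, on which $S$ acts continuously and affinely. As in \cite{Z1}, a fixed point is an equivariant map. Since $M(S)$ is a point, the value of this map is a $G$-invariant probability. As $G$ is separable, every compact $G$-space is an inverse limit of metrizable ones. Hence $G$ is amenable.
\end{proof}

\begin{proof}[Proof of (b)]
Suppose that $T$ is ergodic, $f:X\to Y$ is a Mackey map, and $f_*\mu$ has the same invariant null sets as $m$. After stabilizing we may assume that $S$ is recurrent. Lemmas \ref{stable} and \ref{absorb} give $Y\times\R\cong X\times\Z$, where $Y$ carries the identity map.

On $X\times\Z$, declare two points equivalent if their first coordinates lie in the same $T$-orbit. This relation is hyperfinite. The cocycle $\sigma$ defines a $G$-extension $\tilde S$ of a generator, with Mackey map $(x,n)\mapsto f(x)$. Let $\tilde f$ be the transport of this map to an equivalent probability. Then $\Gamma(Y,m)$ is isomorphic to $\Gamma_{\tilde f}$.

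Let $[\tilde S]$ be the subgroup of $\Gamma_{\tilde f}$ consisting of pieces of $\tilde S$. It is dense. Indeed, given $\Phi$, $\mathcal P$ and $V$, cut the atoms of $\mathcal P$ into countably many sets, on each of which the labels of $\Phi$ lie in an open $O$ with $O^{-1}O\subset V$. Applying Lemma \ref{matching} to each, we get $\Psi\in[\tilde S]$ with $\Phi^{-1}\Psi\in N(\mathcal P,V)$.

Now write the orbit relation as an increasing union of relations $R_n$ with classes of bounded size. Let $L_n$ consist of the elements of $[\tilde S]$ that preserve each $R_n$-class. The groups $L_n$ are locally finite and increasing. Each element of $[\tilde S]$ agrees with an element of $L_n$ outside a set whose measure tends to zero. So $\Gamma_{\tilde f}$ has a dense locally finite subgroup, and is amenable.

Conversely, suppose that $\Gamma=\Gamma(Y,m)$ is amenable. Apply the construction in (a) to the Polish group $\Gamma$, obtaining a $\Gamma$-valued cocycle $c$ over $(\Omega,T_0)$. Define a $G$-extension with base space $X=\Omega\times Y\times\R$ by
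\[
S(\omega,y,t,g)=\big(T_0\omega,\ c(T_0\omega,\omega)(y,t,g)\big).
\]
The map $f(\omega,y,t)=y$ is equivariant. The involution that changes the $n$th binary coordinate of $\omega$ is a piece of $S$ with label $e$ and no fixed points. These involutions tend to the identity, so $S$ is recurrent.

Let $h:X\to W$ be equivariant. Then $\omega\mapsto h(\omega,\cdot)$ is equivariant for $c$, with values in the $\Gamma$-space $L^0(Y\times\R,W)$. Since $c$ is ergodic, this map is almost everywhere equal to a single function $u$ fixed by $\Gamma$. Translations of $\R$ belong to $\Gamma$, so $u$ depends only on $y$. Put
\[
D=\{(y,g,y'):y'=gy,\ u(y')\neq gu(y)\}.
\]
Suppose that $D$ satisfied the hypothesis of Lemma \ref{coupling}. We would get an arrow $\Phi$ from a non-null set $A\times\R$ onto $A'\times\R$, with $\Phi u\neq u$ almost everywhere on its range. Identifying the two copies of $\R$ with opposite half-lines makes the domain and range disjoint. Then $\Phi$, its inverse, and the identity elsewhere form an element of $\Gamma$ that moves $u$, which is impossible.

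So $D$ misses $Y_0\times H\times Y_0$ for some conull $Y_0$. By Lemma \ref{mackey}(2), $f$ is a Mackey map. In particular, an invariant function on $X$ comes from an invariant function on $Y$, so the base automorphism is ergodic.
\end{proof}

\section{Countable extensions and subrelations}

We now let $G=\Sym(\N)$, the group of all permutations of $\N$ with the topology of pointwise convergence. Base automorphisms in this section are ergodic and probability preserving. For each $k\geq0$, a $G$-extension $S$ gives a measure preserving automorphism of $X\times\N^k$,
\[
S^{[k]}(x,t_1,\dots,t_k)=(Tx,\sigma(x,1)t_1,\dots,\sigma(x,1)t_k).
\]
Thus $S^{[1]}$ is an arbitrary countable extension of $T$, and the $S^{[k]}$ are its fiber powers. Relative isomorphism, relative speedup and factor orbit equivalence of countable extensions are the same as the corresponding relations between the $G$-extensions. The stabilizers of tuples form a base at $e$, so $S$ is recurrent exactly when all the $S^{[k]}$ are conservative.

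Let $\mathcal I_k(S)$ be the algebra of $S^{[k]}$-invariant sets, modulo null sets. Each map $s:\{1,\dots,k\}\to\{1,\dots,l\}$ gives a map $(x,t)\mapsto(x,t\circ s)$ from $X\times\N^l$ to $X\times\N^k$. Taking preimages and images gives operations
\[
s^*:\mathcal I_k\to\mathcal I_l,\qquad s_*:\mathcal I_l\to\mathcal I_k .
\]
We write $\mathcal I(S)$ for this system of algebras. A \emph{morphism} from $\mathcal I(S)$ to $\mathcal I(S')$ is a sequence of Boolean $\sigma$-homomorphisms $j_k:\mathcal I_k(S)\to\mathcal I_k(S')$ commuting with all the $s^*$ and $s_*$. An \emph{isomorphism} is a bijective morphism.

\begin{theorem}\label{countable}
Let $S$ and $S'$ be recurrent $\Sym(\N)$-extensions. Then $S\rightsquigarrow S'$ if and only if there is a morphism from $\mathcal I(S)$ to $\mathcal I(S')$. The two extensions are $G$-orbit equivalent if and only if $\mathcal I(S)$ and $\mathcal I(S')$ are isomorphic.
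\end{theorem}

\begin{proof}
Invariant sets depend only on the orbits, and they remain invariant for a relative speedup. So both conditions are necessary.

For each $k\geq1$, choose invariant sets $C_{k,1},C_{k,2},\dots$ that generate $\mathcal I_k(S)$. Let $Y$ be the $G$-space of structures on $\N$ with one $k$-ary relation $P_{k,i}$ for each pair $(k,i)$. Let $f(x)$ be the structure in which $P_{k,i}(t)$ holds exactly when $(x,t)\in C_{k,i}$. Then $f$ is equivariant.

We check condition (3) of Lemma \ref{mackey} for a basic open set $U=\{g:gt=t'\}$, where $t,t'\in\N^k$. We have $y\in A^U$ exactly when $(y,t')$ lies in the $S^{[k]}$-saturation of $A\times\{t\}$. Over a conull set $X_0$, this saturation agrees with a set $C$ in the $\sigma$-algebra generated by the $C_{k,i}$. If $f(y)\in Uf(x)$, then $(x,t)$ and $(y,t')$ belong to the same sets $C_{k,i}$. So if also $x\in A\cap X_0$ and $y\in X_0$, then $(y,t')\in C$ and $y\in A^U$. Thus $f$ is a Mackey map.

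Given a morphism $j$, define $f':X'\to Y$ in the same way from the sets $j_k(C_{k,i})$. Consider a formula $\xi$ with free variables among $v_1,\dots,v_k$, built from the $P_{l,i}$ and equality by negation, countable conjunction and existential quantification. Let $[\xi]\in\mathcal I_k(S)$ be the set of $(x,t)$ such that $\xi(t)$ holds in $f(x)$. Define $[\xi]'$ similarly from $f'$. By induction on $\xi$,
\[
j_k[\xi]=[\xi]' .
\]
Indeed, an atomic relation gives a set $s^*C_{l,i}$, and an equality of two variables gives $s_*$ of a whole space. The connectives are Boolean operations, and an existential quantifier is an operation $s_*$.

By the theorem of Lopez-Escobar \cite[16.8]{K}, every invariant Borel subset of $Y$ is defined by such a formula with $k=0$. Both algebras $\mathcal I_0$ are trivial, so $f$ and $f'$ have the same invariant null sets. Factoring $f'$ through a Mackey map for $S'$, we obtain a factor map from $M(S')$ to $M(S)$. If $j$ is an isomorphism, the sets $j_k(C_{k,i})$ generate $\mathcal I_k(S')$. Then $f'$ is itself a Mackey map, and the ranges are isomorphic. Now apply Theorem \ref{main}.
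\end{proof}

We apply this to subrelations. Let $R$ be the orbit relation of $T$, and let $Q\subset R$ be an ergodic subrelation of infinite index. Consider the pairs $(x,q)$, where $q$ is a $Q$-class inside the $R$-class of $x$, with the map $(x,q)\mapsto(Tx,q)$. After a measurable enumeration of the classes this is a countable extension of $T$, given by the index cocycle of \cite{FSZ}. We write $S_Q$ for the corresponding $G$-extension and $\mathcal I(Q\subset R)$ for $\mathcal I(S_Q)$. Up to isomorphism, this system depends only on the pair $Q\subset R$.

\begin{corollary}\label{subrelations}
Let $Q\subset R$ and $Q'\subset R'$ be inclusions of infinite index between ergodic hyperfinite relations of type $\mathrm{II}_1$. The pairs
\[
Q\times R_0\subset R\times R_0\quad\text{and}\quad Q'\times R_0\subset R'\times R_0
\]
are isomorphic if and only if $\mathcal I(Q\subset R)$ and $\mathcal I(Q'\subset R')$ are isomorphic. If $S_Q$ and $S_{Q'}$ are recurrent, the same holds without the factor $R_0$.
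\end{corollary}

\begin{proof}
Multiplying by $R_0$ stabilizes $S_Q$ and leaves $\mathcal I$ unchanged. So it is enough to prove sufficiency in the recurrent case.

The section $\eta(x)=(x,[x]_Q)$ meets every orbit of $S_Q^{[1]}$. Two points $x,y$ are $Q$-equivalent exactly when $\eta(x)$ and $\eta(y)$ lie in the same orbit. In particular $S_Q^{[1]}$ is ergodic. By Theorem \ref{countable}, we may identify $R$ with $R'$ and identify the orbits of the two countable extensions. Then $Q$ and $Q'$ come from two sections $\eta$ and $\eta'$ of one ergodic extension. Both sections have image of measure one, so some isomorphism along orbits carries the first image onto the second. It has the form $\eta(x)\mapsto\eta'(\gamma x)$, where $\gamma$ belongs to the full group $[R]$. This $\gamma$ carries $Q$ to $Q'$.
\end{proof}

As a final application we consider the Polish space $\Sub(R)$ of all subrelations of $R$. Its topology is generated by the maps $Q\mapsto\{x:(x,\gamma x)\in Q\}$, for $\gamma\in[R]$, into the measure algebra. Le Ma\^{\i}tre \cite{LM} proved that every ergodic subrelation of infinite index has a dense orbit under $\Aut(R)$, and that all orbits of $[R]$ are meager. He asked whether $\Aut(R)$ has a comeager orbit. (A related genericity statement, for quasinormality, appears in \cite{D}. The case of Corollary \ref{subrelations} used below also follows from the uniqueness theorem there.)

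\begin{proposition}
The action of $\Aut(R)$ on $\Sub(R)$ has a comeager orbit.
\end{proposition}

\begin{proof}
Let $\mathcal G$ be the set of $Q$ of infinite index such that, for every $k\geq1$, $S_Q^{[k]}$ is ergodic on the tuples of distinct classes. For such $Q$, the case $k=1$ shows that $Q$ is ergodic. All the fiber powers are conservative, and their only invariant sets are those defined by equalities among the coordinates. By Corollary \ref{subrelations}, $\mathcal G$ is a single orbit if it is nonempty.

The group $\Sym(\N)$ has a dense locally finite subgroup, so by Theorem \ref{range} there is an ergodic $\Sym(\N)$-extension $S$ of $T$. Put $Q=\{(x,T^nx):\sigma(x,n)1=1\}$. Assigning to $(x,i)$ the $Q$-class of all $y$ such that $(y,1)$ is in the orbit of $(x,i)$, we identify $S^{[1]}$ with $S_Q^{[1]}$. Hence $Q\in\mathcal G$. By the result of \cite{LM} just quoted, $\mathcal G$ is dense.

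It remains to show that $\mathcal G$ is a $G_\delta$. For $n\in\Z^k$, let $D_n(Q)$ be the set of $x$ for which $T^{n_1}x,\dots,T^{n_k}x$ are pairwise $Q$-inequivalent. It depends continuously on $Q$. Infinite index means that for each $k$ some $D_n(Q)$ is non-null, and this is a $G_\delta$ condition.

The measure preserving maps $x\mapsto(x,[T^{n_1}x]_Q,\dots,[T^{n_k}x]_Q)$, defined on the sets $D_n(Q)$, have images that cover the tuples of distinct classes. By Hopf's comparison theorem, $S_Q^{[k]}$ is ergodic on these tuples if and only if, for all $n,n'\in\Z^k$ and $A,B\subset X$,
\begin{multline*}
\sup_{\gamma\in[R]}\mu\big\{x\in A\cap D_n(Q):\gamma x\in B\cap D_{n'}(Q),\ (T^{n_i}x,T^{n_i'}\gamma x)\in Q\text{ for all }i\big\}\\
=\min\big\{\mu(A\cap D_n(Q)),\ \mu(B\cap D_{n'}(Q))\big\}.
\end{multline*}
Both sides are Lipschitz in $A$ and $B$, so these sets may be restricted to a countable dense family. As a function of $Q$, the left side is lower semicontinuous and never exceeds the right side, which is continuous. Each equation therefore defines a $G_\delta$ set, and the proof is complete.
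\end{proof}

\end{document}
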